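# Beyond Backdoors to Normality: A Trichotomy for SAT Encodings of Disjunctive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fichte and Szeider reduce reasoning with a disjunctive logic program to SAT with blow-up $2^k$, where $k$ is the size of a backdoor to normality. We replace $2^k$ by a quantity that is never larger and can be polynomial in the program size when $2^k$ is exponential. It depends on how many rule heads can simultaneously have many private atoms. We then classify all monotone parameters of the set of rule heads. Under each such parameter, brave reasoning is fpt-reducible to SAT by our algorithm, or complete for $\exists^*\forall^k\text{-W[P]}$, or $\Sigma_2^P$-complete at a fixed parameter value. Backdoor size is the bottom level of an infinite strict hierarchy that exhausts the first case.

## 1. Introduction

A *program* $P$ is a finite set of rules $r$ of the form
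$$h_1\vee\dots\vee h_i\leftarrow b_1,\dots,b_j,\ \mathrm{not}\ c_1,\dots,\mathrm{not}\ c_l.$$
The sets of atoms $h$, $b$ and $c$ are the head $H(r)$, the positive body $B^+(r)$ and the negative body $B^-(r)$. For a set $M$ of atoms, the reduct $P^M$ consists of the rules $H(r)\leftarrow B^+(r)$ with $B^-(r)\cap M=\emptyset$. The set $M$ is an *answer set* if it is a minimal model of $P^M$. *Brave* and *skeptical reasoning* ask whether an atom belongs to some answer set or to all answer sets. They are $\Sigma_2^P$-complete and $\Pi_2^P$-complete, respectively [3].

The size of $P$ is $n=2+\sum_r(1+|H(r)|+|B^+(r)|+|B^-(r)|)$. Formula size counts clauses and literal occurrences. A *backdoor to normality* is a set $X$ with $|H(r)\setminus X|\le1$ for every rule $r$.

### Previous results

Given a backdoor of size $k$, Fichte and Szeider [4] reduce brave reasoning to SAT, and skeptical reasoning to UNSAT, in time $O(2^kn^2)$. Their journal version [5] makes the dependence on $n$ quasilinear by using level numberings (cf. [9]). To our knowledge, this is the best previous general bound. They also show that backdoors to tight programs give no such reduction unless the polynomial hierarchy collapses.

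Polynomial reductions are known for head-cycle-free programs [2] and dual-normal programs [7]. Truszczyński [15] classifies the fragments defined by the numbers of atoms in heads and bodies. De Haan and Szeider [8] show that the existence of an answer set, parameterized by the number of disjunctive rules, is complete for $\exists^*\forall^k\text{-W[P]}$ (defined in Section 4). This is evidence against an fpt-reduction to SAT for that parameter.

### The new reduction

A *hypergraph* is a finite set of finite sets of atoms, called edges. In a family of edges, an atom is *private* to a member if it belongs to that member and to no other. For $s\ge1$, define
$$\nu_s(\mathcal H)=\max\{|\mathcal F|:\ \mathcal F\subseteq\mathcal H,\ \text{each member of $\mathcal F$ has more than $s$ private atoms in $\mathcal F$}\}.$$

The positive dependency graph of $P$ has an arc from each atom of $H(r)$ to each atom of $B^+(r)$. For each of its strongly connected components $C$, let $\mathcal H_C=\{H(r)\cap C:r\in P\}$. Put $\nu_s(P)=\max_C\nu_s(\mathcal H_C)$. This is at most $\nu_s$ of the hypergraph of all heads.

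**Theorem 1.** *Let $k$ be the size of a smallest backdoor to normality of $P$, and let*
$$\beta=\min\Big\{2^k,\ \min_{s\ge1}\ s^{10\nu_1(P)}\,n^{2\nu_s(P)}\Big\}.$$
*Given only $P$, one can compute in time $\beta n^{O(1)}$ a CNF formula $\Phi_P$ of size $O(\beta n\log n)$ such that restriction to the atoms of $P$ is a bijection from the models of $\Phi_P$ to the answer sets of $P$. If a backdoor of size $k$ is supplied, a formula with this bijection property can also be computed in time $O(2^kn\log n)$.*

Thus $a$ is in some answer set iff $\Phi_P\wedge a$ is satisfiable, and in all answer sets iff $\Phi_P\wedge\neg a$ is unsatisfiable. The new part is the replacement of $2^k$ by $\beta$. The following consequences place no restriction on bodies or on nondisjunctive rules.

- Heads have at most $k+1$ atoms, so $\nu_{k+1}=0$ and $\beta\le(k+1)^{10\nu_1}$. For fixed $\nu_1$, the dependence on the backdoor size drops from exponential to polynomial. Head-cycle-free programs are the case $\nu_1=0$.
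- Suppose each disjunctive head is a member of one of $c$ inclusion chains, possibly with one atom added. Then $\nu_1\le c$, so the reduction is polynomial for fixed $c$. Both $k$ and the number of disjunctive rules are unbounded here.
- Suppose each disjunctive head is obtained from one set $A$ by omitting at most $d\ge1$ atoms. Then $\nu_1\le d/2+1$ and $\nu_d\le1$. The formula has size $(d+1)^{O(d)}n^3\log n$, however large $A$ is.

### The classification

Let $\mathcal H(P)$ be the set of heads of $P$ with at least two atoms. A *head parameter* is a computable map $\kappa$ from such hypergraphs to $\mathbb N$ that is invariant under renaming and does not increase when an edge or an atom is deleted. Edges left with fewer than two atoms are discarded. Examples are backdoor size, the number of edges, maximum edge size, maximum degree and treewidth.

An instance parameterized by $\kappa$ comes with a parameter value $p$ and the promise $\kappa(\mathcal H(P))\le p$. Let $\mathcal M_{t,q}$ consist of $t$ disjoint edges of size $q\ge2$.

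**Theorem 2.** *Every head parameter $\kappa$ falls into exactly one of the following cases.*

**(a)** *The values $\kappa(\mathcal M_{t,2})$ are unbounded in $t$, and for some $c\ge0$ the values $\kappa(\mathcal M_{c+1,q})$ are unbounded in $q$. Then the reduction of Theorem 1 runs in time $f(p)\,n^{2c+O(1)}$ for a computable $f$.*

**(b)** *The values $\kappa(\mathcal M_{t,2})$ are unbounded in $t$, and $g(t)=\sup_q\kappa(\mathcal M_{t,q})$ is finite for every $t$. Then brave reasoning is $\exists^*\forall^k\text{-W[P]}$-complete. (If $g$ has no computable upper bound, the hardness reduction takes $g(t)$ as advice.)*

**(c)** *The values $\kappa(\mathcal M_{t,2})$ are bounded. Then brave reasoning is $\Sigma_2^P$-complete for some fixed $p$.*

*The same statements hold for the complement of skeptical reasoning.*

An fpt-reduction to SAT in case (b) or (c) would give $\text{co-W[P]}\subseteq\text{para-NP}$, with the same proviso about advice. Barring this collapse, **our single algorithm is an fpt-reduction for every head parameter that admits one.**

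Case (a) has an explicit description. Define
$$\kappa_c(\mathcal H)=\nu_1(\mathcal H)+\min\{s\ge1:\nu_s(\mathcal H)\le c\}.$$

**Corollary 3.** *A head parameter $\kappa$ is in case (a) iff some $\kappa_c$ is bounded by a function of $\kappa$. We have $\kappa_0\ge\kappa_1\ge\cdots$, and no $\kappa_c$ is bounded by a function of $\kappa_{c+1}$. Backdoor size $k$ is equivalent to the bottom level: $\kappa_0\le2k+1$ and $k\le\kappa_0^2$.*

### Method and credit

We cover all assignments by partial assignments under which the minimality test is a Horn formula. Such covers are the *backdoor DNFs* of Ordyniak, Schidler and Szeider [12], which generalize backdoor trees [13, 6]. Our main technical result, Theorem 9, constructs small covers when the numbers $\nu_s$ are small.

Nested positive parts were treated for SAT by Yamasaki and Doshita [16]. Excluded matchings were used to bound the number of minimal transversals by Balas and Yu [1] for graphs, and by Yolov [17] for bounded edge size. Lemma 8 is in that tradition. It uses a stronger exclusion than Yolov's and allows edges of any size. The encoding in Section 3 and the hardness gadget in Section 4 use established techniques, credited there.

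## 2. Small Horn covers

In this section, $\mathcal H$ is a hypergraph with atom set $V$, and $n\ge2$ exceeds the sum of its edge sizes. Write $\mathcal H|_X=\{H\cap X:H\in\mathcal H\}$. Deleting edges or passing to $\mathcal H|_X$ cannot increase $\nu_s$, because a family with private atoms lifts back to $\mathcal H$. We use this throughout.

A *cube* is a pair $(T,Z)$ of disjoint subsets of $V$, read as true and false atoms.

- It *contains* a set $I$ if $T\subseteq I$ and $Z\cap I=\emptyset$.
- It *resolves* $\mathcal H$ if every edge $H$ satisfies $H\cap T\ne\emptyset$ or $|H\setminus Z|\le1$.

A *Horn cover* of $\mathcal H$ is a list of resolving cubes such that every set of atoms is contained in one of them. For example, the $2^k$ assignments to a backdoor form a Horn cover.

### 2.1 Two greedy lemmas

**Lemma 4.** *Given $\mathcal H$ and $s\ge1$, one can find in polynomial time a family $\mathcal F\subseteq\mathcal H$ with $|\mathcal F|\le\nu_s(\mathcal H)$ such that every edge has at most $s$ atoms outside $\bigcup\mathcal F$.*

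*Proof.* Start with $\mathcal F=\emptyset$. As long as possible, add an edge with more than $s$ atoms outside $\bigcup\mathcal F$, or remove a member with at most $s$ private atoms. Each step increases
$$2\,\big|\textstyle\bigcup\mathcal F\big|-(2s+1)|\mathcal F|$$
by at least one, so there are at most $2|V|$ steps. At the end no addition is possible, which gives the bound on atoms outside the union. No removal is possible, which gives $|\mathcal F|\le\nu_s(\mathcal H)$. ∎

**Lemma 5.** *For every $J\subseteq V$ there is a set $D\subseteq J$ with $|D|\le2\nu_1(\mathcal H|_J)$ that meets every edge $H$ with $|H\cap J|\ge2$.*

*Proof.* Start with $D=\emptyset$ and $W=J$. Call an edge $H$ *pending* if $|H\cap J|\ge2$ and $H\cap D=\emptyset$. We maintain the invariant that every pending edge has at least two atoms in $W$. While a pending edge exists, do the following.

- If some pending edge has exactly two atoms in $W$, choose one such edge and move these two atoms from $W$ to $D$.
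- Otherwise, delete an arbitrary atom from $W$.

The first operation preserves the invariant because edges that remain pending avoid the moved atoms. The second preserves it because every pending edge had at least three atoms in $W$. Since $W$ shrinks, the process ends, and then no edge is pending.

Let $H_1,\dots,H_t$ be the chosen edges in order, and let $D_1,\dots,D_t$ be the moved pairs. Suppose $i<j$. Then $H_j\cap D_i=\emptyset$, because $H_j$ was pending when chosen. Also $H_i\cap D_j=\emptyset$, because $H_i$ was disjoint from $W$ once $D_i$ had been moved. Thus both atoms of $D_i$ are private to $H_i$, and $t\le\nu_1(\mathcal H|_J)$. ∎

### 2.2 Covers for small edges

For $D\subseteq V$, apply a fixed deterministic version of Lemma 4, with $s=1$, to the edges disjoint from $D$. Call the resulting family $\mathcal F_D$, and put $U_D=\bigcup\mathcal F_D$. For $E\subseteq V$, define
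$$Q(D,E)=(D\cup E,\ U_D\setminus E).$$
This is a cube, since $U_D\cap D=\emptyset$.

**Lemma 6.** *Every $Q(D,E)$ resolves $\mathcal H$. For all $I,X\subseteq V$ there is a set $D\subseteq I\cap X$ with $|D|\le2\nu_1(\mathcal H|_X)$ such that, for $E=I\cap U_D$, the cube $Q(D,E)$ contains $I$ and*
$$|E\cap F\cap X|\le1\quad\text{for all }F\in\mathcal F_D.\tag{1}$$
*In particular, every $I$ is contained in some $Q(D,E)$ with $|D|\le2\nu_1(\mathcal H)$ and $|E|\le\nu_1(\mathcal H)$.*

*Proof.* An edge that avoids $D\cup E$ has at most one atom outside $U_D$, and its atoms in $U_D$ lie in $U_D\setminus E$. So $Q(D,E)$ resolves $\mathcal H$.

Take $D$ from Lemma 5 with $J=I\cap X$. Each $F\in\mathcal F_D$ avoids $D$, so it has at most one atom in $I\cap X$. This proves (1). The cube contains $I$ by the definition of $E$. For the last statement, take $X=V$ and use $|\mathcal F_D|\le\nu_1(\mathcal H)$. ∎

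**Lemma 7.** *Suppose all edges have at most $s$ atoms, and let $\nu=\nu_1(\mathcal H)$. A Horn cover with at most $s^{5\nu}$ cubes can be computed in time $s^{5\nu}n^{O(1)}$.*

*Proof.* If all edges have at most one atom, use the single cube $(\emptyset,\emptyset)$. So assume $s\ge2$ and $\nu\ge1$. Lemma 4 with threshold $1$ gives a set $X$ with $|X|\le s\nu$ such that every edge has at most one atom outside $X$. Let $\mu=\nu_1(\mathcal H|_X)\le\nu$.

Output $Q(D,E)$ for every $D\subseteq X$ with $|D|\le2\mu$ and every $E\subseteq U_D$ satisfying (1). By Lemma 6, this is a Horn cover.

The number of sets $D$ is at most
$$\sum_{i\le2\nu}\binom{s\nu}{i}\le(es/2)^{2\nu}.$$
A set $E$ is determined by its intersections with the at most $\nu$ members $F$ of $\mathcal F_D$. If $F\subseteq X$, there are at most $s+1$ possibilities for $E\cap F$. Otherwise there are at most $2(|F\cap X|+1)\le2s$. Hence the number of cubes is at most
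$$(es/2)^{2\nu}(2s)^\nu=(e^2s^3/2)^\nu\le s^{5\nu}.$$

It remains to compute $\mu$. We have $\mu\ge j$ iff some $2j$-element set $D\subseteq X$ can be partitioned into pairs of the form $H\cap D$ with $H\in\mathcal H$. For a given $D$, this is a perfect matching test. Trying $j=1,2,\dots$ until the first failure inspects only subsets of $X$ of size at most $2\mu+2$, which is within the time bound. ∎

### 2.3 Covers for arbitrary edges

Fix $s\ge1$. For $Y\subseteq V$, let
$$\mathcal H[Y]=\{H\setminus Y:\ H\in\mathcal H,\ |H\setminus Y|\le s\}.$$
Lemma 7 applies to $\mathcal H[Y]$. A *transversal* is a set that meets every edge.

**Lemma 8.** *Let $\nu=\nu_1(\mathcal H)$ and $c=\nu_s(\mathcal H)$. There are at most $s^{5\nu}n^c$ minimal transversals of $\mathcal H$, and they can be listed in time $s^{5\nu}n^{c+O(1)}$.*

*Proof.* First, suppose a cube $(T,Z)$ resolves a hypergraph $\mathcal G$ and contains a minimal transversal $S$ of $\mathcal G$. Then
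$$S=T\cup\bigcup\{G\setminus Z:\ G\in\mathcal G,\ G\cap T=\emptyset\}.\tag{2}$$
Indeed, each set $G\setminus Z$ in (2) has at most one atom and meets $S$. The right side is therefore a transversal contained in $S$, and minimality gives equality.

Now let $S$ be a minimal transversal of $\mathcal H$. For each $a\in S$, choose an edge $H_a$ with $H_a\cap S=\{a\}$. Lemma 4, applied to these edges, gives $A\subseteq S$ with $|A|\le c$ such that every $H_a$ has at most $s$ atoms outside $U=\bigcup_{b\in A}H_b$. Put
$$Y=\bigcup_{b\in A}(H_b\setminus\{b\})=U\setminus A.$$
For $a\in A$ we have $H_a\setminus Y=\{a\}$. For $a\in S\setminus A$ we have $H_a\setminus Y=H_a\setminus U$. So every $H_a\setminus Y$ is an edge of $\mathcal H[Y]$.

Since $Y\cap S=\emptyset$, the set $S$ is a transversal of $\mathcal H[Y]$. The edges $H_a\setminus Y$ show that it is a minimal one. By (2), it can be recovered from one of the at most $s^{5\nu}$ cubes that Lemma 7 gives for $\mathcal H[Y]$.

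The set $Y$ is specified by at most $c$ pairs $(b,H)$ with $b\in H$. There are fewer than $n$ such pairs, so there are at most $n^c$ choices. To list the minimal transversals, first compute $c$ by trying edge families in order of size, in time $n^{c+O(1)}$. Then try every choice of $Y$ and every cube, evaluate (2), and keep the results that are minimal transversals of $\mathcal H$. ∎

A cover must handle every set $I$, and we do not know in advance which edges $I$ meets. The next proof uses a few edges that $I$ misses to identify a family of edges that $I$ must meet. All other edges become small.

**Theorem 9.** *Let $s\ge1$, $\nu=\nu_1(\mathcal H)$ and $c=\nu_s(\mathcal H)$. Given $\mathcal H$ and $s$, one can compute a Horn cover with at most $s^{10\nu}n^{2c}$ cubes in time $s^{10\nu}n^{2c+O(1)}$.*

*Proof.* Compute $c$ as above. Enumerate all choices of

1. a union $Y$ of at most $c$ edges;
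2. a minimal transversal $S$ of $\mathcal L_Y=\{H\in\mathcal H:|H\setminus Y|>s\}$, using Lemma 8;
3. a cube $(T,Z)$ of the cover of $\mathcal H[Y]$ from Lemma 7.

Output $(S\cup T,\ Y\cup Z)$ whenever its two parts are disjoint. There are at most $n^c\cdot s^{5\nu}n^c\cdot s^{5\nu}$ choices, and the running time follows from the two lemmas.

Each output cube resolves $\mathcal H$. An edge in $\mathcal L_Y$ meets $S$. For any other edge $H$, the set $H\setminus Y$ belongs to $\mathcal H[Y]$, so it meets $T$ or has at most one atom outside $Z$.

Now take any set $I$. Apply Lemma 4 to the edges disjoint from $I$. This gives a union $Y$ of at most $c$ edges such that $Y\cap I=\emptyset$ and every edge disjoint from $I$ has at most $s$ atoms outside $Y$. Consequently, $I$ meets every edge of $\mathcal L_Y$. It therefore includes a minimal transversal $S$ of $\mathcal L_Y$. Some cube $(T,Z)$ in step 3 contains $I$. For these choices, $S\cup T\subseteq I$ and $(Y\cup Z)\cap I=\emptyset$. The resulting cube is output and contains $I$. ∎

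## 3. From covers to SAT

We use the standard componentwise minimality test [11, 10], and include its proof.

Let $M$ be a model of $P^M$, and let $C$ be a strongly connected component. Call a rule $r$ *active for $C$* if
$$H(r)\cap C\ne\emptyset,\qquad B^+(r)\subseteq M,\qquad B^-(r)\cap M=\emptyset,\qquad H(r)\cap M\subseteq C.$$
Let $\Gamma_C(M)$ be the CNF on the variables $C$ with the following clauses:

- $\bigvee_{h\in H(r)\cap C}h\ \vee\ \bigvee_{b\in B^+(r)\cap C}\neg b$, for each active rule $r$;
- $\neg a$, for each $a\in C\setminus M$;
- $\bigvee_{a\in C\cap M}\neg a$.

**Lemma 10.** *The set $M$ is an answer set iff every $\Gamma_C(M)$ is unsatisfiable.*

*Proof.* Suppose $I\subseteq C$ satisfies $\Gamma_C(M)$. Then $N=(M\setminus C)\cup I$ is a proper subset of $M$. Consider a rule $r$ with $B^-(r)\cap M=\emptyset$ and $B^+(r)\subseteq N$. Its head meets $M$. If the head meets $M\setminus C$, it meets $N$. Otherwise $r$ is active, and its clause forces the head to meet $I$. So $N$ is a model of $P^M$, and $M$ is not minimal.

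Conversely, let $N\subsetneq M$ be a model of $P^M$. Choose a component $C$ that meets $M\setminus N$ and from which no other such component is reachable. We claim that $N\cap C$ satisfies $\Gamma_C(M)$. Only the rule clauses need checking. Let $r$ be active, with $B^+(r)\cap C\subseteq N$. The atoms of $B^+(r)\setminus C$ belong to $M$ and to components reachable from $C$, so they belong to $N$. Hence $B^+(r)\subseteq N$, and $N$ meets $H(r)$. It does so inside $C$, because $H(r)\cap M\subseteq C$. ∎

A *switched CNF* has a Boolean switch on every clause and on every occurrence of a negative literal. Turning a switch off deletes that clause or occurrence. The *positive part* of a clause is its set of unnegated variables. The next lemma uses level numberings as in [9, 5].

**Lemma 11.** *Let $\Gamma$ be a switched CNF of size $\ell\ge2$, and let $(T,Z)$ resolve the hypergraph of its positive parts. In time $O(\ell\log\ell)$ one can build a circuit, whose inputs are the switches and some auxiliary bits, with the following property. For each switch setting, it accepts exactly one auxiliary assignment if $\Gamma$ has no model in $(T,Z)$, and none otherwise.*

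*Proof.* Delete the clauses whose positive part meets $T$. Delete all positive occurrences of atoms of $Z$. Add the unit clauses $a$ for $a\in T$ and $\neg a$ for $a\in Z$. Under every switch setting, the result is a Horn formula whose models are exactly the models of $\Gamma$ in the cube.

Write its clauses as rules $v\leftarrow B$, using a new symbol $\bot$ as the head of clauses without a positive literal. The formula is unsatisfiable iff forward chaining derives $\bot$. Let $L-1$ be the number of symbols, including $\bot$. The auxiliary bits encode in binary a number $\rho(v)$ for each symbol, using $\lceil\log_2(L+1)\rceil$ bits each. The circuit checks $\rho(\bot)<L$ and, for all $v$,
$$\rho(v)=\min\Big\{L,\ 1+\min_{v\leftarrow B}\ \max_{b\in B}\rho(b)\Big\}.\tag{3}$$
Here only rules and occurrences that are switched on count, $\max\emptyset=0$ and $\min\emptyset=\infty$.

One solution of (3) gives each symbol the first round in which it is derived, or $L$ if it is never derived. This solution is unique. Indeed, for any solution, induction on $j=0,\dots,L-1$ shows that $\rho(v)\le j$ iff $v$ is derived within $j$ rounds. So the circuit has the stated property. It uses $O(\ell)$ comparisons, selections and increments of $O(\log\ell)$-bit numbers. ∎

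**Proof of Theorem 1.** For each component $C$ we have $n+1$ ways to construct a Horn cover of $\mathcal H_C$. The first $n$ are given by Theorem 9 with $s=1,\dots,n$; larger $s$ gives no better bound. The last takes all assignments to a smallest backdoor of $\mathcal H_C$. This backdoor has size at most $k$. It is a minimum vertex cover of the graph joining atoms that share an edge, so branching finds it in time $2^kn^{O(1)}$.

There is a constant $d$ such that each construction takes at most $n^d$ times its bound on the number of cubes. For $b=1,2,4,\dots$, run each construction for $bn^d$ steps, and stop when one returns at most $b$ cubes. This gives a cover with at most $2\beta$ cubes in time $\beta n^{O(1)}$.

We now build a circuit with one input for each atom, representing $M$. It first checks, with $O(n)$ gates, that $M$ is a model of $P^M$.

Each $\Gamma_C(M)$ arises by setting the switches of a switched CNF $\Gamma_C$ that does not depend on $M$. The nonempty positive parts of $\Gamma_C$ are edges of $\mathcal H_C$, and the formulas $\Gamma_C$ have total size $O(n)$. All switches can be computed from $M$ with $O(n)$ gates. To do so, evaluate each body once, and group each head by components. Prefix and suffix disjunctions over these groups give all the tests $H(r)\cap M\subseteq C$.

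For every $C$ and every cube of its cover, attach the circuit of Lemma 11 with fresh auxiliary bits. Require all checks to succeed. By Lemma 10, an answer set has exactly one accepted extension, and any other $M$ has none. The circuit has size $O(\beta n\log n)$. Tseitin's transformation [14], with a full equivalence for each gate, preserves the number of extensions and yields $\Phi_P$.

If a backdoor $X$ of size $k$ is supplied, skip the search for covers and use the assignments to $X\cap\bigcup\mathcal H_C$. The construction then takes time $O(2^kn\log n)$. ∎

Solving the Horn formulas directly also decides whether a given set is an answer set in time $\beta n^{O(1)}$.

**Remark (bodies instead of heads).** The models of $\Gamma_C(M)$ correspond, by complementation within $C\cap M$, to the models of the following clauses:

- $\bigvee_{b\in B^+(r)\cap C}b\vee\bigvee_{h\in H(r)\cap M}\neg h$, for each active $r$;
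- $\neg a$, for each $a\in C\setminus M$;
- $\bigvee_{a\in C}a$.

This is again an instance of a switched CNF. Its nonempty positive parts are $C$ and members of $\mathcal B_C=\{B^+(r)\cap C:H(r)\cap C\ne\emptyset\}$. So, independently in each component, the numbers $\nu_s(\mathcal H_C)$ may be replaced by $\max\{1,\nu_s(\mathcal B_C)\}$. This extends the polynomial reduction for dual-normal programs [7], where $\nu_1(\mathcal B_C)=0$.

## 4. The trichotomy

The class $\exists^*\forall^k\text{-W[P]}$ of [8] consists of the problems fpt-reducible to the following one. The input is a circuit $K(x,z)$ and a parameter $t$. The question is whether some assignment to $x$ makes $K$ true for all assignments to $z$ with exactly $t$ ones. This class contains $\text{co-W[P]}$.

For hardness we use the saturation technique of Eiter and Gottlob [3]. Consider a monotone circuit $K$ with inputs $x_l$, $\bar x_l$ and $y_{ij}$, where $i\in[t]$, $j\in[q]$ and $q\ge2$. For an assignment $\xi$ to the $x_l$ and a tuple $\mathbf j\in[q]^t$, let $K(\xi,\mathbf j)$ be the output when $\bar x_l=\neg x_l$ and exactly the $y_{i,j_i}$ are true among the $y$ inputs. On such inputs, monotonicity is no restriction up to polynomial size: push negations to the inputs and replace $\neg y_{ij}$ by $\bigvee_{j'\ne j}y_{ij'}$.

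**Lemma 12.** *In time linear in the size of $K$, counting all its inputs, one can construct a program $P$ with $\mathcal H(P)=\mathcal M_{t,q}$ and an atom $w$ such that $w$ is in some answer set iff $\exists\xi\,\forall\mathbf j\ K(\xi,\mathbf j)=1$.*

*Proof.* Use an atom for each input and each gate, and a new atom $w$. The rules are:

- $x_l\leftarrow\mathrm{not}\ \bar x_l$ and $\bar x_l\leftarrow\mathrm{not}\ x_l$, for each $l$;
- $y_{i1}\vee\dots\vee y_{iq}\leftarrow$, for each $i$;
- $u\leftarrow u_1,\dots,u_m$, for each AND gate $u$ with inputs $u_1,\dots,u_m$;
- $u\leftarrow u'$, for each OR gate $u$ and each of its inputs $u'$;
- $w\leftarrow o$, where $o$ is the output gate;
- $y_{ij}\leftarrow w$, for all $i,j$.

An answer set contains exactly one of $x_l,\bar x_l$ for each $l$, so it determines an assignment $\xi$. Its reduct $P_\xi$ consists of the negation-free rules and a fact for each true literal of $\xi$. Conversely, every minimal model of $P_\xi$ contains exactly these literal atoms, and so is an answer set.

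Fix $\xi$. Let $N_{\mathbf j}$ be the closure of $\{y_{i,j_i}:i\in[t]\}$ under the nondisjunctive rules of $P_\xi$. Let $N^*$ be the closure of the set of all $y_{ij}$. Each $N_{\mathbf j}$ is a model of $P_\xi$ contained in $N^*$, and every model of $P_\xi$ includes some $N_{\mathbf j}$.

If $K(\xi,\mathbf j)=1$, then $w\in N_{\mathbf j}=N^*$. Otherwise $w\notin N_{\mathbf j}$. Hence $P_\xi$ has a minimal model containing $w$ iff $K(\xi,\mathbf j)=1$ for all $\mathbf j$. ∎

**Proof of Theorem 2.** The three cases are exhaustive and mutually exclusive.

If $\nu_s(\mathcal H)\ge t$, keep $t$ witnessing edges and $s+1$ private atoms of each, and delete everything else. This leaves $\mathcal M_{t,s+1}$. Therefore
$$\nu_s(\mathcal H)\ge t\quad\Longrightarrow\quad\kappa(\mathcal H)\ge\kappa(\mathcal M_{t,s+1}).\tag{4}$$
In cases (a) and (b), let $t(p)$ be the least $t$ with $\kappa(\mathcal M_{t,2})>p$. This is computable. By (4), every instance with parameter $p$ satisfies $\nu_1(P)\le\nu_1(\mathcal H(P))<t(p)$.

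*Case (a).* Let $s(p)$ be the least $s\ge1$ with $\kappa(\mathcal M_{c+1,s+1})>p$. This is also computable, and (4) gives $\nu_{s(p)}(\mathcal H(P))\le c$. Hence
$$\beta\le s(p)^{10t(p)}n^{2c},$$
and Theorem 1 applies.

*Case (b), membership.* Let $t=t(p)$. We construct a circuit $K(x,z)$ and use the weight $3t$. The variables $x$ encode a set $M$. The variables $z$ form $3t$ blocks, each with one variable for every atom and one for "blank".

The circuit rejects unless $M$ is a model of $P^M$ containing the query atom. If $M$ passes this test and some block does not contain exactly one true variable, it accepts. Otherwise it reads a set $D$ from the first $2t$ blocks and a set $E$ from the other $t$ blocks. For each component $C$, it restricts $D$ and $E$ to the atoms of $\mathcal H_C$ and forms the cube $Q(D,E)$ for $\mathcal H_C$. It accepts iff no $\Gamma_C(M)$ has a model in its cube.

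The cubes are computable in polynomial time, and the final tests are Horn satisfiability tests, as in Lemma 11. So the circuit can be built in time polynomial in $n$ and $t$. By the last statement of Lemma 6, the cubes obtained from all choices of $z$ cover all assignments in every component. By Lemma 10, the circuit accepts all $z$ of weight $3t$ iff $M$ is an answer set containing the query atom.

*Case (b), hardness.* Given $K(x,z)$ and $t$, let $q=\max\{2,|z|\}$. Build a circuit on $(\xi,\mathbf j)$ that accepts if $j_1,\dots,j_t$ do not name $t$ distinct variables of $z$. Otherwise it evaluates $K$ with exactly those variables true. Make it monotone and apply Lemma 12. The resulting program satisfies $\kappa(\mathcal H(P))\le g(t)$.

*Case (c).* Lemma 12 with $q=2$ reduces the $\Sigma_2^P$-complete problem $\exists x\,\forall z\,K(x,z)$ to brave reasoning with $\mathcal H(P)=\mathcal M_{|z|,2}$. On these programs $\kappa$ is bounded. Membership in $\Sigma_2^P$ holds for all programs [3].

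For the complement of skeptical reasoning, require in the upper bounds that the query atom be absent. For the lower bounds, add the rule $w'\leftarrow\mathrm{not}\ w$ with a new atom $w'$. Some answer set then omits $w'$ iff some answer set contains $w$. ∎

**Proof of Corollary 3.** The proof of case (a) shows that $\kappa(\mathcal H)\le p$ implies $\kappa_c(\mathcal H)\le t(p)+s(p)$. Conversely,
$$\kappa_c(\mathcal M_{t,2})\ge t,\qquad\kappa_c(\mathcal M_{c+1,q})=c+1+q.$$
So if $\kappa_c$ is bounded by a function of $\kappa$, then $\kappa$ is in case (a).

The inequality $\kappa_{c+1}\le\kappa_c$ is immediate. The hierarchy is strict because $\kappa_{c+1}(\mathcal M_{c+1,q})=c+2$ for all $q$.

Finally, $\kappa_0=\nu_1+r$, where $r$ is the largest edge size, or $1$ if there are no edges. We have $r\le k+1$. A backdoor contains at least one of any two private atoms of an edge, so $\nu_1\le k$. Lemma 4 with $s=1$ gives a backdoor of size at most $\nu_1r\le\kappa_0^2$. ∎

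There is also an unparameterized dichotomy. Restrict $\mathcal H(P)$ to a class of hypergraphs closed under renaming and under deleting edges and atoms. If the class omits some $\mathcal M_{t,2}$, then $\nu_1<t$ throughout the class, and Theorem 1 with $s=1$ is a polynomial reduction to SAT. Otherwise brave reasoning is $\Sigma_2^P$-complete, by Lemma 12.

## 5. The exponent

Taking $s=1$ in Theorem 1 gives time $n^{2\nu_1+O(1)}$. Linear growth of this exponent is unavoidable for Horn covers. By (2), each resolving cube contains at most one minimal transversal, so every Horn cover of $\mathcal M_{t,q}$ has at least $q^t$ cubes. For arbitrary reductions we have the following implication.

**Proposition 13.** *Fix $t\ge1$ and $\delta>0$. Suppose brave reasoning for programs with $\nu_1(P)\le t$ reduces to SAT in time $O(n^{\delta t})$. Then unsatisfiability of circuits $K$ with $m$ inputs can be decided nondeterministically in time $2^{\delta m}|K|^{O(1)}$.*

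*Proof.* Split the inputs into $t$ blocks of size at most $\lceil m/t\rceil$, and let $q=2^{\lceil m/t\rceil}$. Let $j_i\in[q]$ encode the assignment to block $i$. Each input literal is then a disjunction of variables $y_{ij}$. So $\neg K$ has a monotone circuit of size $O(qm+|K|)$ in these variables.

Lemma 12, without $x$ variables, gives a program of that size with $\nu_1\le t$. In it, $w$ belongs to an answer set iff $K$ is unsatisfiable. Run the assumed reduction, then guess and check a satisfying assignment. This takes time $2^{\delta m}|K|^{O(1)}$. ∎

Thus an exponent below $\nu_1$ would give an exponential improvement over exhaustive search for certifying circuit unsatisfiability. We leave open whether the coefficient $2$ in our exponent can be lowered to $1$. The classification in Theorem 2 does not depend on this constant.
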